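\documentclass[reqno, 11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\subset}{\subseteq}
\newcommand{\near}{\sqsubseteq}
\newcommand{\rel}{\trianglelefteq}
\newcommand{\KK}{K_{\aleph_0,\aleph_1}}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{Normal spanning trees and the limits of well-quasi-ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming GCH, we show that every connected graph without a normal spanning tree has $2^{\aleph_1}$ pairwise incomparable minors, none of which is a proper minor of itself. So neither the graph minor theorem nor Seymour's self-minor conjecture extends to any minor-closed class containing such a graph. If branch sets may overlap finitely, this becomes a characterisation: a connected graph has a normal spanning tree if and only if its minors in this wider sense are well-quasi-ordered. This characterisation is independent of ZFC.
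\end{abstract}

\maketitle

\section{Overview}

How far into the infinite does the graph minor theorem reach? Thomas showed that infinite graphs are well-quasi-ordered by the minor relation $\preceq$ once a fixed finite planar minor is excluded \cite{thomas89}, but not in general \cite{thomas88}. Komj\'ath \cite{komjath} found antichains in every uncountable cardinality, and Pitz \cite{pitzantichain} found them among regular trees with tops. Oporowski \cite{oporowski} refuted Seymour's conjecture that every infinite graph is a proper minor of itself, again by an uncountable example. For countable graphs both questions remain open, see \cite{georgakopoulos}.

These counterexamples are specially constructed graphs, and they leave open whether some other large minor-closed class escapes them. We show that, under the generalised continuum hypothesis (GCH), no class reaching beyond the graphs with normal spanning trees does.

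Call a graph \emph{normally spanned} if each of its components has a normal spanning tree. This minor-closed class contains all countable graphs and, by Diestel's criterion \cite{diestel,pitzquick}, all graphs without a fat $TK^{\aleph_0}$. Call a graph $H$ \emph{rigid} if its only minor model in itself is the one that gives each vertex $x$ the branch set $\{x\}$. A rigid graph is not a proper minor of itself.

\begin{theorem}[GCH]\label{thm_minors}
Every connected graph without a normal spanning tree has rigid minors $H_I$ for $\emptyset\neq I\subset\omega_1$, none of them normally spanned, such that $H_I\preceq H_J$ if and only if $I\subset J$.
\end{theorem}

In particular, these minors include an antichain of size $2^{\aleph_1}$ and an infinite descending chain. Hence a minor-closed class consists of normally spanned graphs as soon as it has no infinite antichain, or is well-founded, or satisfies the self-minor conjecture.

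Theorem~\ref{thm_minors} also bears on the search for minimal obstructions to normal spanning trees, begun by Diestel and Leader \cite{DL} and continued by Bowler, Geschke and Pitz \cite{BGP}.

\begin{corollary}[GCH]\label{cor_minimal}
Every connected graph $G$ without a normal spanning tree has a connected minor $K$ without a normal spanning tree such that $G\not\preceq K$.
\end{corollary}

The natural converse of Theorem~\ref{thm_minors}, that the normally spanned graphs are well-quasi-ordered, includes Thomas's conjecture for countable graphs, and we do not prove it. It does hold, and for a simple reason, if branch sets are allowed to overlap finitely. Call $H$ a \emph{near-minor} of $G$ if it is a minor of a graph obtained from $G$ by blowing up every vertex to a finite clique. Our counterexamples can be made to survive this relaxation, which yields a new characterisation of the graphs with normal spanning trees.

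\begin{theorem}[GCH]\label{thm_near}
A connected graph has a normal spanning tree if and only if its near-minors are well-quasi-ordered by the near-minor relation.
\end{theorem}

We use $2^\lambda=\lambda^+$ only for cardinals $\lambda$ of countable cofinality, so CH suffices for graphs of size at most $\aleph_\omega$. For one of the two types of obstruction to normal spanning trees, the proof works in ZFC. For the other type, some assumption is needed in Theorem~\ref{thm_near}:

\begin{theorem}[MA${}+\neg$CH]\label{thm_MA}
There is a connected graph without a normal spanning tree whose near-minors are well-quasi-ordered by the near-minor relation.
\end{theorem}

We do not know whether Theorem~\ref{thm_minors} is provable in ZFC.

Our starting point is Pitz's forbidden minor characterisation \cite{pitzhalin}. Section~\ref{sec_forest} adapts the first proof of Diestel's criterion in \cite{pitzquick} to graphs where the construction of a normal spanning tree must fail, and extracts a tree-like minor from that failure. Section~\ref{sec_stationary} distinguishes subgraphs of this minor by stationary sets, an idea from \cite{pitzantichain}, and makes them rigid. Section~\ref{sec_bipartite} treats the remaining obstructions by a diagonalisation in the spirit of \cite{thomas88,BGP}.

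\section{Normal trees and near-minors}

We follow \cite{Bible} for graphs and \cite{jech} for stationary sets. A rooted spanning tree is \emph{normal} if the ends of every edge of the graph are comparable in its tree order. Incomparable vertices are then separated by the finite set of their common predecessors. So two vertices joined by infinitely many independent paths are comparable.

A \emph{$(\lambda,\lambda^+)$-graph}, for an infinite cardinal $\lambda$, is a bipartite graph with sides $A$ and $B$ of sizes $\lambda$ and $\lambda^+$ in which all vertices of $B$ have infinite degree. A \emph{$(\kappa,S)$-graph} is a graph on a regular uncountable cardinal $\kappa$, together with a stationary set $S\subset\kappa$ of limit ordinals, in which every $\delta\in S$ has a countable set of neighbours that is unbounded in $\delta$.

\begin{fact}[Pitz {\cite[Theorem~1.2]{pitzhalin}}; see also {\cite[\S1]{BLPS}}]\label{fact_forbidden}
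The following are equivalent for a graph $G$: it is normally spanned; it has a tree-decomposition into finite parts; it has no $(\lambda,\lambda^+)$-graph and no $(\kappa,S)$-graph as a minor.
\end{fact}

Call a $(\lambda,\lambda^+)$-graph \emph{almost disjoint} if the neighbourhoods of the vertices in $B$ are countable and have pairwise finite intersections.

\begin{fact}[Bowler, Geschke and Pitz {\cite[Theorem~3.3]{BGP}}]\label{fact_AD}
Every $(\aleph_0,\aleph_1)$-graph has an almost disjoint $(\aleph_0,\aleph_1)$-subgraph.
\end{fact}

Two sets of vertices \emph{touch} if they intersect or are joined by an edge. A \emph{near-model} of $H$ in $G$ is a family $(V_x\colon x\in V(H))$ of non-empty connected \emph{branch sets} in $G$ such that every vertex of $G$ lies in only finitely many of them, and $V_x$ touches $V_y$ for every edge $xy$ of $H$. It is a \emph{model} if the branch sets are pairwise disjoint. Thus $H\preceq G$ if there is a model, and $H$ is a near-minor of $G$, written $H\near G$, if there is a near-model. Both relations are transitive.

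\begin{lemma}\label{lem_positive}
The class of normally spanned graphs is closed under near-minors and well-quasi-ordered by $\near$.
\end{lemma}

\begin{proof}
If $F$ consists of normal spanning trees for the components of $G$, then the up-closures of the vertices in $F$ form a near-model of $G$ in $F$. So $G\near F\subset G$. Forests are well-quasi-ordered by $\preceq$ \cite{NW,thomas89}, which proves the second assertion.

Now let $H\near G$. Then $H$ has a near-model in a rooted tree $T\supseteq F$. Give each $t\in T$ the part consisting of those $x$ for which $V_x$ contains $t$ or its parent. This is a tree-decomposition of $H$ into finite parts, so Fact~\ref{fact_forbidden} applies.
\end{proof}

For $X\subset 2^\omega$ of size $\aleph_1$, the \emph{binary tree with tops} $T(X)$ arises from the binary tree $2^{<\omega}$ by joining each $x\in X$, as a new vertex, to all its initial segments. It contains an almost disjoint $(\aleph_0,\aleph_1)$-graph, so it has no normal spanning tree.

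\begin{lemma}\label{lem_binary}
$\KK$ is not a near-minor of $T(X)$.
\end{lemma}

\begin{proof}
In a near-model, all but countably many branch sets avoid $2^{<\omega}$ and hence are single tops. So there would be two distinct tops and infinitely many branch sets touching both. All these meet the finite set of common initial segments of the two tops, which is impossible.
\end{proof}

\section{Finding a forest with tops}\label{sec_forest}

By a \emph{forest order} we mean a partial order in which the down-closure of every element is a finite chain. Let $\kappa$ be regular and uncountable. A \emph{$\kappa$-forest with tops} is a bipartite graph with sides $A\subset\kappa$ and $\{x_\delta\colon\delta\in S\}$, together with a forest order on $A$, such that $S\subset \kappa$ is a stationary set of limit ordinals and, for every $\delta\in S$,
\begin{itemize}
\item the neighbourhood $N_\delta$ of the \emph{top} $x_\delta$ is an infinite chain, and
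\item the down-closure $R_\delta$ of $N_\delta$ is an unbounded subset of $\delta$.
\end{itemize}
The $R_\delta$ are distinct branches of the forest, so any two of them have finite intersection.

\begin{lemma}\label{lem_forest}
Let $G$ be a $(\kappa,S_0)$-graph that has no $(\lambda,\lambda^+)$-graph as a minor and whose subgraphs of size less than $\kappa$ are normally spanned. Then $G$ has a $\kappa$-forest with tops as a minor.
\end{lemma}

\begin{proof}
Take a continuous $\in$-chain $(M_\alpha\colon\alpha\in C)$ of elementary submodels of a large enough $H(\theta)$, indexed by a club $C\subset\kappa$, with $G\in M_\alpha$, $|M_\alpha|<\kappa$ and $M_\alpha\cap\kappa=\alpha$. Every element of $M_\alpha$ of size less than $\kappa$ is a subset of $M_\alpha$. We regard ordinals and intervals of ordinals as vertex sets of $G$. For $\alpha<\beta\leq\gamma$ in $C$ and every component $K$ of $G-\gamma$, the following hold.
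\begin{enumerate}[label=$(\roman*)$]
\item\label{item_paths} Any two vertices $v,w\in N(K)\cap\beta$ are joined by infinitely many independent paths with non-empty interior in $[\alpha,\beta)$.
\item\label{item_finite} The set $N(K)\cap\alpha$ is finite.
\end{enumerate}
For \ref{item_paths}, take a maximal family of independent $v$--$w$ paths in $M_\gamma$. If it had size less than $\kappa$, all its paths would lie in $\gamma$, and we could add a path through $K$. So infinitely many of them have non-empty interior avoiding $\alpha$. By elementarity, $M_\beta$ contains a countably infinite family of such paths, and these lie in $\beta$.

For \ref{item_finite}, take in $M_\gamma$ a maximal family of disjoint countable connected sets in $G-\alpha$ that each have infinitely many neighbours in $\alpha$. It has size at most $|\alpha|$, as otherwise we obtain an $(|\alpha|,|\alpha|^+)$-graph as a minor. So its members lie in $\gamma$. If $N(K)\cap\alpha$ were infinite, then $K$ would include a further such set.

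A \emph{cell} of an interval $[\alpha,\beta)$ with $\alpha,\beta\in C$ is a component of the subgraph induced by this interval. Every cell has a normal spanning tree.

\begin{claim}
Let $\mathcal I$ be a set of disjoint intervals with ends in $C$. Let $A$ be a union of cells of these intervals, where each chosen cell of $[\alpha,\beta)$ has only finitely many neighbours in $A\cap\alpha$. Then $A$ has a forest order with the following property for every $\gamma\in C$ that is not strictly between the ends of an interval in $\mathcal I$: the set $A\cap\gamma$ is down-closed, and $N(K)\cap A$ is a chain for every component $K$ of $G-\gamma$.
\end{claim}

We define the order by recursion along $\mathcal I$, verifying the property as we go. Let $Z\subset A$ be a cell of $[\alpha,\beta)\in\mathcal I$. Since $Z$ lies in a component of $G-\alpha$, its neighbours in $A\cap\alpha$ form a finite chain. Place a normal spanning tree of $Z$ directly above the maximum of this chain. If the chain is empty, let it be a new tree of the forest.

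Clearly $A\cap\gamma$ is down-closed. Given distinct $v,w\in N(K)\cap A$, we may assume that $w$ lies in a cell $Z$ of $[\alpha,\beta)\in\mathcal I$ and that $v\in\beta$. As $\beta\leq\gamma$, we have the paths from \ref{item_paths}, and their interiors lie in $Z$. If $v\in\alpha$, then $v$ has a neighbour in $Z$, so $v$ lies below $w$. Otherwise the paths lie entirely in $Z$, so $v$ and $w$ are comparable in its normal spanning tree. This proves the claim.

Write $\alpha'$ for the successor of $\alpha$ in $C$. Go through the intervals $[\alpha,\alpha')$ in order, and put a cell into $A_1$ if and only if it has only finitely many neighbours in $A_1\cap\alpha$. Let $S$ be the set of limit points $\delta$ of $C$ for which some cell $Z_\delta$ of $[\delta,\delta')$ was left out.

If $S$ is stationary, order $A_1$ by the claim, contract each $Z_\delta$ to a top $x_\delta$, and keep only the edges from $x_\delta$ to $A_1\cap\delta$. Then $N_\delta$ is an infinite chain with down-closure in $\delta$, and it is unbounded in $\delta$ by \ref{item_finite}. So we are done.

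Otherwise, there is a club $E$ of limit points of $C$ such that $[\delta,\delta')\subset A_1$ for all $\delta\in E$. Write $\delta^*$ for the successor of $\delta$ in $E$, and let $A_2$ be the union of the intervals $[\delta',\delta^*)$ for $\delta\in E$. A cell of such an interval has only finitely many neighbours in $\delta$ by \ref{item_finite}, and $A_2\cap\delta'\subset\delta$. So the claim provides a forest order on $A_2$.

Consider a limit point $\delta$ of $E$ that belongs to $S_0$. The vertex $\delta$ is not in $A_2$. It has infinitely many neighbours in $[\min E,\delta)\subset A_1\cup A_2$. Only finitely many of these are in $A_1$, since the cell of $[\delta,\delta')$ containing $\delta$ was put into $A_1$. So the neighbours of $\delta$ in $A_2\cap\delta$ form an infinite chain, again unbounded in $\delta$ by \ref{item_finite}. These stationarily many vertices are the tops we need.
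\end{proof}

\section{Rigid subgraphs of a forest with tops}\label{sec_stationary}

\begin{lemma}\label{lem_stationary}
Every $\kappa$-forest with tops has rigid subgraphs $H_I$ for $\emptyset\neq I\subset\kappa$, none of them normally spanned, such that $H_I\subset H_J$ if $I\subset J$, and $H_I\not\near H_J$ otherwise.
\end{lemma}

\begin{proof}
In this proof, \emph{above} and \emph{below} refer to the forest order. For $u,t\in A$ with $u$ below or equal to $t$, let
\[S(u,t)=\{\delta\in S\colon u\in N_\delta\text{ and }t\in R_\delta\}.\]
Let $D(t)$ be the finite set of all $u$ strictly below $t$ with $S(u,t)\neq\emptyset$. Let $W(t)$ consist of the vertices in the up-closure of $t$ and the tops $x_\delta$ with $t\in R_\delta$. Then $N(W(t))=D(t)$.

\emph{Preparing the graph.} By Fodor's lemma, the union of all non-stationary sets $S(u,t)$ is non-stationary. After deleting the corresponding tops we have:
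\begin{equation}\tag{$*$}\label{eq_star}
\text{every non-empty set $S(u,t)$ is stationary.}
\end{equation}
The union of the $R_\delta$ has size $\kappa$, so it has $\kappa$ many elements of some height $n$. Delete all elements of $A$ of height less than $n$. Now $\kappa$ many trees $T_\xi$ $(\xi<\kappa)$ of the forest carry tops, and by \eqref{eq_star} each carries stationarily many.

Call $t\in A$ \emph{good} if for every $u\in D(t)$ there are stationarily many $\delta$ with $u\in N_\delta$ and $t\notin R_\delta$. One such $\delta$ is enough, because we may then apply \eqref{eq_star} to $S(u,t')$ for some sufficiently high $t'\in R_\delta$. So $t$ is good unless, for some $u\in D(t)$, it belongs to
\[F(u)=\bigcap\{R_\delta\colon u\in N_\delta\}.\]
For every non-isolated $u$ this set is finite, since $u$ is adjacent to at least two tops. The ordinals $\alpha$ that include $F(u)$ for all non-isolated $u\in A\cap\alpha$ form a club. If $\alpha$ is in this club and $\alpha<\delta\in S$, then the first element of $R_\delta$ outside $\alpha$ is good. So after deleting non-stationarily many tops, every $R_\delta$ has infinitely many good elements. This deletion preserves \eqref{eq_star} and goodness.

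Finally, we discard some vertices of $A$ from the graph, keeping the forest order. Discard the isolated ones, and from each class of vertices with the same neighbourhood discard all but one. These classes are finite, as the class of $u$ is included in $F(u)$. So every $N_\delta$ stays infinite and keeps its down-closure, and good elements stay good. From now on, $N_\delta$, $D(t)$ and $W(t)$ refer to this final graph. Let $H_I$ be its subgraph induced by the tops on the trees $T_\xi$ with $\xi\in I$ and their neighbours.

No $H_I$ is normally spanned. Otherwise every top would lie, in a normal spanning tree, on the path from the root to one of its neighbours. By Fodor's lemma stationarily many tops would share this neighbour, but the path is finite.

\emph{Near-models fix almost all tops.} Let $(V_x)$ be a near-model of $H_I$ in $H_J$. Call a vertex \emph{$\delta$-small} if it belongs to $A\cap\delta$ or is a top $x_\varepsilon$ with $\varepsilon<\delta$. For a club of ordinals $\delta$, the set $A\cap\delta$ is down-closed, and a vertex $x$ of $H_I$ is $\delta$-small if and only if $V_x$ contains a $\delta$-small vertex. Take such a $\delta$ with $x_\delta\in H_I$, and delete the $\delta$-small vertices from $H_J$. Then $V_{x_\delta}$ lies in one of the remaining components, $K$ say. Each of the infinitely many sets $V_u$ with $u\in N_\delta$ touches $K$ and contains a $\delta$-small vertex, so it meets $N(K)$. Hence $N(K)$ is infinite.

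Every remaining vertex other than $x_\delta$ lies in $W(t)$ for some minimal element $t$ of $A\setminus\delta$. Such a set $W(t)$ contains no $\delta$-small vertex, while its finite neighbourhood $D(t)$ is included in $\delta$. So the components meeting it have finite neighbourhoods. It follows that $x_\delta\in H_J$ and $V_{x_\delta}=K=\{x_\delta\}$.

Thus $V_{x_\delta}=\{x_\delta\}$ for all but non-stationarily many tops of $H_I$. Since every $T_\xi$ carries stationarily many tops, this implies $I\subset J$.

\emph{Rigidity.} Now let $(V_x)$ be a model of $H_I$ in itself, and put $U=A\cap V(H_I)$. Let $t$ be a good element of some $T_\xi$ with $\xi\in I$, and let $u\in D(t)$. Then $u$ is adjacent to stationarily many tops inside $W(t)$ and to stationarily many outside. In both sets we find a top that is its own branch set. Since $V_u$ is adjacent to both these tops, it meets $D(t)$. As $D(t)$ is finite and the branch sets are disjoint, we conclude:
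\begin{equation}\tag{$**$}\label{eq_cover}
\text{the sets $V_u$ with $u\in D(t)$ cover $D(t)$, and each of them meets $D(t)$.}
\end{equation}
Every $u\in N_\delta$ belongs to $D(t)$ for some good $t\in R_\delta$. So the branch sets of the vertices in $U$ cover $U$, and the branch set of any top $x_\delta$ is a single top $x_\varepsilon$.

Suppose that $\varepsilon\neq\delta$, and pick $s\in R_\delta\setminus R_\varepsilon$. For $u\in N_\delta$, the set $V_u$ meets $N_\varepsilon$, which is disjoint from $W(s)$. By \eqref{eq_cover} it also meets $R_\delta$, so all but finitely many of these sets meet $W(s)$. Hence infinitely many of them meet the finite set $D(s)$, a contradiction.

So every top is its own branch set. As $U$ is independent, each $V_u$ with $u\in U$ is a singleton $\{\pi(u)\}$, and $N(u)\subset N(\pi(u))$. By \eqref{eq_cover}, every $u$ lies on a finite cycle of $\pi$, so these inclusions are equalities. Distinct vertices of $U$ have distinct neighbourhoods, so $\pi$ is the identity.
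\end{proof}

\section{The bipartite obstructions}\label{sec_bipartite}

From now on, $\rel$ stands for either of the relations $\preceq$ and $\near$, and a \emph{$\rel$-model} is a model or a near-model accordingly.

\begin{lemma}\label{lem_bipartite}
Suppose that $2^\lambda=\lambda^+=\kappa$. Let $L$ be an almost disjoint $(\lambda,\lambda^+)$-graph for which $\KK\rel L$ fails. Then $L$ has rigid subgraphs $H_I$ for $\emptyset\neq I\subset\kappa$, none of them normally spanned, such that $H_I\rel H_J$ if and only if $I\subset J$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the sides of $L$. After deleting the vertices of $A$ of degree at most $\lambda$ and their neighbours, we may assume that $|A|\leq\lambda$ and that all vertices of $A$ have degree $\kappa$.

Consider a $\rel$-model $(V_a\colon a\in A)$ in $L$ of the edgeless graph on $A$. Its \emph{trace} is the map $\sigma$ that assigns to each $v\in A$ the finite set $\{a\in A\colon v\in V_a\}$. There are at most $2^\lambda=\kappa$ traces. For $P\subset A$ put $\sigma[P]=\bigcup_{v\in P}\sigma(v)$. Call $y\in B$ a \emph{$\sigma$-host} of $P$ if $P\subset\sigma[N(y)]$.

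An infinite set $P\subset A$ has at most $\lambda$ many $\sigma$-hosts. Indeed, we can shrink the sets $V_a$ to connected sets of size at most $\lambda$ without changing the trace. If there were $\kappa$ hosts, then $\kappa$ of them would lie outside all the $V_a$. Together with the $V_a$ for $a\in P$, they would show that $\KK\rel L$.

Partition $\kappa$ into stationary sets $S(\xi,\sigma)$, one for each $\xi<\kappa$ and each trace $\sigma$. For $\delta\in S(\xi,\sigma)$ write $\xi_\delta=\xi$ and $\sigma_\delta=\sigma$. Call a trace $\sigma$ \emph{moving} if $|\sigma(v)|\leq1$ for all $v$ and $\sigma(a)\neq\{a\}$ for some $a$. By recursion on $\delta<\kappa$ we choose distinct vertices $x_\delta\in B$ and infinite sets $N_\delta\subset N(x_\delta)$ such that
\begin{enumerate}[label=$(\alph*)$]
\item\label{item_host} $x_\delta$ is not a $\sigma_\gamma$-host of $N_\gamma$ for any $\gamma<\delta$, and
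\item\label{item_move} if $\sigma_\delta$ is moving, then $N_\delta\not\subset\sigma_\delta[N_\delta]$.
\end{enumerate}
Distinctness and \ref{item_host} rule out at most $\lambda$ vertices. If $\sigma_\delta$ is not moving, take any other $x_\delta$ and put $N_\delta=N(x_\delta)$. If it is moving, pick $a$ with $\sigma_\delta(a)\neq\{a\}$, and choose $x_\delta$ among the $\kappa$ neighbours of $a$. Let $P=\{v\in N(x_\delta)\colon\sigma_\delta(v)=\{a\}\}$. If $P$ is infinite, put $N_\delta=P$, so that $\sigma_\delta[N_\delta]=\{a\}$. Otherwise put $N_\delta=N(x_\delta)\setminus P$, so that $a\in N_\delta\setminus\sigma_\delta[N_\delta]$. In both cases \ref{item_move} holds.

Let $H_I$ consist of $A$ and the vertices $x_\delta$ with $\xi_\delta\in I$, each joined to $N_\delta$. By Fact~\ref{fact_forbidden} it is not normally spanned, and $I\subset J$ implies $H_I\subset H_J$.

Let $(V_x)$ be a $\rel$-model of $H_I$ in $H_J$, let $\sigma$ be the trace of $(V_a\colon a\in A)$, and let $\xi\in I$. For all but at most $\lambda$ many $\delta\in S(\xi,\sigma)$, the set $V_{x_\delta}$ avoids $A$ and differs from all the $V_a$. It then consists of a single vertex $x_{h(\delta)}$, and every $V_a$ touching this vertex contains one of its neighbours. So $N_\delta\subset\sigma[N_{h(\delta)}]$, and \ref{item_host} gives $h(\delta)\leq\delta$. As $h$ is finite-to-one, Fodor's lemma yields some $\delta\in S(\xi,\sigma)$ with $h(\delta)=\delta$. Hence $\xi\in J$, and we have shown that $I\subset J$.

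Suppose in addition that $I=J$ and that $(V_x)$ is a model. The same $\delta$ shows, by \ref{item_move}, that $\sigma$ is not moving. So $a\in V_a$ for all $a\in A$. Now the branch set of every $x_\gamma\in H_I$ is a single vertex $x_\varepsilon$ with $N_\gamma\subset N_\varepsilon$, and $\varepsilon=\gamma$ as $L$ is almost disjoint. This leaves $V_a=\{a\}$ for all $a\in A$. So $H_I$ is rigid.
\end{proof}

\section{Proof of the main results}

We prove both main theorems together, with the set-theoretic assumption made explicit.

\begin{theorem}\label{thm_general}
Let $G$ be a graph that is not normally spanned, and let $\kappa$ be the least size of a graph $G'\rel G$ that is not normally spanned. Assume that $2^\lambda=\lambda^+$ whenever $\cf(\lambda)=\omega$ and $L\rel G$ for some $(\lambda,\lambda^+)$-graph $L$. Then there are rigid graphs $H_I\rel G$ for $\emptyset\neq I\subset\kappa$, none of them normally spanned, such that $H_I\rel H_J$ if and only if $I\subset J$.
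\end{theorem}

\begin{proof}
We may assume that $G=G'$. If $G$ has no $(\lambda,\lambda^+)$-graph as a minor, then by Fact~\ref{fact_forbidden} and the minimality of $\kappa$ it has a $(\kappa,S)$-graph as a minor. Apply Lemmas~\ref{lem_forest} and~\ref{lem_stationary} to this minor.

So let $L\preceq G$ be a $(\lambda,\lambda^+)$-graph with sides $A$ and $B$. We may assume that all vertices of $B$ have countable degree. Minimality gives $\lambda^+=\kappa$. It also gives $\cf(\lambda)=\omega$, since otherwise $\kappa$ many vertices of $B$ would have all their neighbours in one subset of $A$ of size less than $\lambda$. Hence $2^\lambda=\kappa$.

If $\KK\rel L$, then $\lambda=\aleph_0$ by minimality. In this case replace $L$ by an almost disjoint $(\aleph_0,\aleph_1)$-subgraph of some $T(X)$, which is also a subgraph of $\KK$. By Lemma~\ref{lem_binary}, we may thus assume that $\KK\rel L$ fails.

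We may also assume that $L$ is almost disjoint. For $\lambda=\aleph_0$ this is Fact~\ref{fact_AD}. For $\lambda>\aleph_0$, the graph $L$ has no $(\aleph_0,\aleph_1)$-subgraph, so each $N(b)$ has infinite intersection with $N(b')$ for only countably many $b'\in B$. We can then select $\kappa$ suitable vertices of $B$ greedily. Now Lemma~\ref{lem_bipartite} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_minors} and~\ref{thm_near} and Corollary~\ref{cor_minimal}]
Since $\kappa\geq\omega_1$, Theorem~\ref{thm_minors} follows from Theorem~\ref{thm_general} for $\preceq$. Theorem~\ref{thm_near} follows from Lemma~\ref{lem_positive} and Theorem~\ref{thm_general} for $\near$. For the corollary, let $K$ be a component of $H_{\{0\}}$ without a normal spanning tree. Then $G\preceq K$ would imply $H_{\{1\}}\preceq H_{\{0\}}$.
\end{proof}

\section{The situation under Martin's axiom}

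A subset of the Cantor space $2^\omega$ is \emph{$\aleph_1$-dense} if it meets every non-empty open set in exactly $\aleph_1$ points. The first part of the following fact is the standard consequence $\mathfrak b>\aleph_1$ of Martin's axiom. The second is due to Baldwin and Beaudoin \cite{BB}, see also \cite[\S4]{BGP}.

\begin{fact}[MA${}+\neg$CH]\label{fact_MA}
Every subset of $\omega^\omega$ of size $\aleph_1$ is covered by countably many compact sets. Any two $\aleph_1$-dense subsets of $2^\omega$ are mapped onto each other by a homeomorphism of $2^\omega$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm_MA}]
Let $G=T(X)$ for an $\aleph_1$-dense set $X$. By Lemma~\ref{lem_positive}, it suffices to show that $G\near H$ for every $H\near G$ that is not normally spanned.

Let $L\preceq H$ be a forbidden minor as in Fact~\ref{fact_forbidden}. In a near-model of $L$ in $G$, all but countably many branch sets are single tops. So $|L|=\aleph_1$, and deleting a suitable countable set from $L$ leaves only finite components. This rules out $(\omega_1,S)$-graphs. Hence $L$ is an $(\aleph_0,\aleph_1)$-graph with sides $A$ and $B$, and we may assume that it is connected.

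Choose a countable $B_0\subset B$ such that $L[A\cup B_0]$ is connected and, for any two vertices of $A$, the set $B_0$ contains all or infinitely many of their common neighbours. Let $T$ be a normal spanning tree of the countable graph $L[A\cup B_0]$. For $b\in B\setminus B_0$, any two vertices of $N(b)$ have infinitely many common neighbours in $B_0$. So $N(b)$ lies on a rooted ray $R_b$ of $T$. If uncountably many $b$ shared the same ray, then these vertices and the tails of that ray would form a near-model of $\KK$, contrary to Lemma~\ref{lem_binary}. So $Y=\{R_b\colon b\in B\setminus B_0\}$ has size $\aleph_1$.

The rooted rays of $T$ form a space homeomorphic to a closed subset of $\omega^\omega$. By Fact~\ref{fact_MA}, some compact set $K$ of rays contains uncountably many elements of $Y$. The condensation points of $Y\cap K$ form a Cantor set $P$ in which $Y\cap P$ is $\aleph_1$-dense. By Fact~\ref{fact_MA} again, there is a homeomorphism $f\colon 2^\omega\to P$ with $f[X]=Y\cap P$.

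For $s\in2^{<\omega}$, let $r_s$ be the last common vertex of the rays $f(z)$ with $z\supseteq s$, and let $V_s$ be the union of their tails starting at $r_s$. Each $V_s$ is connected, and $V_{s'}\subset V_s$ whenever $s'$ extends $s$. As $f$ is uniformly continuous, the height of $r_s$ tends to infinity with the length of $s$. So every vertex lies in only finitely many $V_s$. For $x\in X$ put $V_x=\{b\}$, where $R_b=f(x)$. Since $b$ has infinitely many neighbours on $R_b$, it touches $V_s$ for every initial segment $s$ of $x$. This is a near-model of $G$ in $L$, so $G\near H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
Stewart Baldwin and Robert E. Beaudoin.
\newblock Countable dense homogeneous spaces under Martin's axiom.
\newblock {\em Israel Journal of Mathematics}, 65:153--164, 1989.

\bibitem{BGP}
Nathan Bowler, Stefan Geschke and Max Pitz.
\newblock Minimal obstructions for normal spanning trees.
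\newblock arXiv:1609.01042, 2016.

\bibitem{BLPS}
Nathan Bowler, Nicola Lorenz, Max Pitz and Jacob Stegemann.
\newblock A duality theorem for infinite tree-width.
\newblock arXiv:2612.30855, 2026.

\bibitem{Bible}
Reinhard Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, 5th edition, 2017.

\bibitem{diestel}
Reinhard Diestel.
\newblock A simple existence criterion for normal spanning trees.
\newblock {\em The Electronic Journal of Combinatorics}, P2.33, 2016.

\bibitem{DL}
Reinhard Diestel and Imre Leader.
\newblock Normal spanning trees, Aronszajn trees and excluded minors.
\newblock {\em Journal of the London Mathematical Society}, 63:16--32, 2001.

\bibitem{georgakopoulos}
Agelos Georgakopoulos.
\newblock On better-quasi-ordering under graph minors.
\newblock arXiv:2510.19285, 2025.

\bibitem{jech}
Thomas Jech.
\newblock {\em Set Theory}.
\newblock Springer, 3rd millennium edition, 2003.

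\bibitem{komjath}
P\'eter Komj\'ath.
\newblock A note on minors of uncountable graphs.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical Society}, 117:7--9, 1995.

\bibitem{NW}
C.\,St.\,J.\,A. Nash-Williams.
\newblock On well-quasi-ordering infinite trees.
\newblock {\em Proceedings of the Cambridge Philosophical Society}, 61:697--720, 1965.

\bibitem{oporowski}
Bogdan Oporowski.
\newblock A counterexample to Seymour's self-minor conjecture.
\newblock {\em Journal of Graph Theory}, 14:521--524, 1990.

\bibitem{pitzantichain}
Max Pitz.
\newblock A note on minor antichains of uncountable graphs.
\newblock arXiv:2005.05816, 2020.

\bibitem{pitzhalin}
Max Pitz.
\newblock Proof of Halin's normal spanning tree conjecture.
\newblock {\em Israel Journal of Mathematics}, 246:353--370, 2021.

\bibitem{pitzquick}
Max Pitz.
\newblock Quickly proving Diestel's normal spanning tree criterion.
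\newblock arXiv preprint, 2020.

\bibitem{thomas88}
Robin Thomas.
\newblock A counter-example to `Wagner's conjecture' for infinite graphs.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical Society}, 103:55--57, 1988.

\bibitem{thomas89}
Robin Thomas.
\newblock Well-quasi-ordering infinite graphs with forbidden finite planar minor.
\newblock {\em Transactions of the American Mathematical Society}, 312:279--313, 1989.

\end{thebibliography}

\end{document}
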